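\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{\mathcal O}
\def\I{\mathcal I}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\F{\mathcal F}
\def\R{\mathcal R}
\def\PP{\mathbb P}
\def\CC{\mathbb C}
\def\Ad{\widehat A}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Jacobian factors and normal generation]{Jacobian factors and the failure of normal generation on principally polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarado and Pareschi detected the elliptic factors of a principally polarized abelian variety by means of a graded module, over the symmetric algebra of $H^0(2\Theta)$, which is not generated in degree zero. We extend their theorem to jacobian factors of arbitrary genus $k$, and to hyperelliptic ones. The modules are attached to the sheaves $\I_Z(m\Theta)$, where $Z$ is finite and $m\ge k+2$, and our bound on the length of $Z$ is sharp. We also give two characterizations of jacobians valid for every $m\ge 3$. The proofs rest on a description of the finite subschemes whose Hilbert function has minimal growth.
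\end{abstract}

\maketitle

\section{Introduction}

A line bundle of degree $2g$ on a curve of genus $g$ is normally generated unless it is not very ample or the curve is hyperelliptic. Alvarado and Pareschi \cite{ap} found a counterpart of this fact for principally polarized abelian varieties (p.p.a.v.'s), in which the exceptional varieties are those with an elliptic factor. In this paper we show that their theorem is the genus one case of a statement about jacobian factors of any genus.

\subsection{The main characterization} For a base point free line bundle $L$ and a coherent sheaf $\F$ on a p.p.a.v. $(A,\Theta)$, consider the graded module
\[
\R_L(\F)=\bigoplus_{i\ge0}H^0(A,\F\otimes L^{\otimes i})
\]
over the symmetric algebra of $H^0(A,L)$. According to \cite[Theorem A]{ap}, $A$ has an elliptic polarized factor if and only if $\R_{2\Theta}(\I_x(3\Theta)\otimes P_\alpha)$ is not generated in degree $0$ for some $x\in A$ and $\alpha\in\Ad=\mathrm{Pic}^0A$. Alvarado and Pareschi proposed to go further by replacing $x$ with a suitably generic finite subscheme. They observed that $k$ points on an Abel--Jacobi curve of genus $k$ produce a failure, and that for hyperelliptic curves this happens for all translates of $2\Theta$ (\cite[\S5.1]{ap}). The problem is to recover the curve from the failure.

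We use the following genericity condition. For a finite subscheme $Z\subset A$, let $\ell(Z)$ be its length and $A_Z$ the smallest abelian subvariety having a translate which contains $Z$. We say that $Z$ is \emph{$k$-spread} if $\dim A_Y\ge k$ for all subschemes $Y\subset Z$ of length two. Every $Z$ is $1$-spread, and on a simple abelian variety of dimension $g$ every $Z$ is $g$-spread.

\begin{theoremalpha}\label{A}
Let $k\ge1$ and $m\ge k+2$. Let $(A,\Theta)$ be a p.p.a.v. without nonzero polarized factors of dimension $<k$. The following are equivalent:
\begin{enumerate}
\item $A$ has a polarized factor $J(C)$, where $C$ is a smooth curve of genus $k$.
\item There are a $k$-spread subscheme $Z$ with $\ell(Z)\le(m-2)k$ and $\alpha\in\Ad$ such that $\R_{2\Theta}(\I_Z(m\Theta)\otimes P_\alpha)$ is not generated in degree $0$.
\end{enumerate}
\end{theoremalpha}

The case $k=1$, $m=3$ is the theorem of Alvarado and Pareschi. At the other extreme, $k=\dim A$, we get a characterization of jacobians among all indecomposable p.p.a.v.'s. For $k\ge2$ we also list all the pairs $(Z,\alpha)$ in (2), see Theorem \ref{list}. In particular $Z$ lies on an Abel--Jacobi curve and its length is exactly $(m-2)k$. The list singles out hyperelliptic curves:

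\begin{corollaryalpha}\label{B}
In the setting of Theorem \ref{A}, let $k\ge2$. Then $A$ has a hyperelliptic jacobian factor of dimension $k$ if and only if there is a $k$-spread subscheme $Z$, with $\ell(Z)\le(m-2)k$, such that for every translate $L$ of $\OO_A(2\Theta)$ some module $\R_L(\I_Z(m\Theta)\otimes P_\alpha)$ is not generated in degree $0$.
\end{corollaryalpha}

\subsection{Lower multiples of the polarization} We expect Theorem \ref{A} to hold for all $m\ge3$, but we do not prove this. We do prove two statements of the same kind in that whole range. The first shows that, on simple abelian varieties, the examples of \cite[\S5.1]{ap} have a converse if one neglects modules of finite length.

\begin{theoremalpha}\label{C}
Let $(A,\Theta)$ be a simple p.p.a.v. of dimension $g\ge2$ and let $m\ge3$. Then $A$ is a jacobian if and only if there are a subscheme $Z$, disjoint from $A[2]$ and with $\ell(Z)\le(m-2)g$, and $\alpha\in\Ad$, such that the elements of degree $0$ generate a submodule of infinite colength in $\R_{2\Theta}(\I_Z(m\Theta)\otimes P_\alpha)$. Any such $Z$ has length $(m-2)g$ and lies on an Abel--Jacobi curve.
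\end{theoremalpha}

The second uses a different symmetric algebra and needs no hypothesis on $A$.

\begin{theoremalpha}\label{D}
Let $k\ge1$ and $d>m\ge3$. A p.p.a.v. $(A,\Theta)$ has a jacobian factor of dimension $k$ if and only if there are a $k$-spread subscheme $Z$ with $\ell(Z)\le(m-2)k+1$ and $\alpha\in\Ad$ such that $\R_{d\Theta}(\I_Z(m\Theta)\otimes P_\alpha)$ is not generated in degree $0$.
\end{theoremalpha}

\subsection{Hilbert functions of minimal growth} Let $h_Z(n)$ be the number of conditions imposed by $Z$ on $H^0(\OO_A(n\Theta)\otimes P_\alpha)$, for general $\alpha$. The curve in Theorem \ref{A} is produced by the equality case of the following result.

\begin{theoremalpha}\label{E}
Let $Z$ be a $k$-spread subscheme of a p.p.a.v. $(A,\Theta)$, and let $j\ge1$ be such that $h_Z(j+1)<\ell(Z)$. Then $h_Z(j+1)\ge h_Z(j)+k$. If equality holds, then $A$ has a jacobian factor of dimension $k$, with an Abel--Jacobi curve $C$ such that
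\[
H^1(\I_Z((j+1)\Theta)\otimes P_\alpha)\longrightarrow H^1(\I_{Z\cap C}((j+1)\Theta)\otimes P_\alpha)
\]
is an isomorphism for general $\alpha$.
\end{theoremalpha}

The closest earlier result is the Castelnuovo--Schottky lemma of Pareschi and Popa \cite{pp-cast}, extended to nonreduced schemes by Gulbrandsen and Lahoz \cite{gula}; a variant is due to Grushevsky \cite{gru}. It corresponds to $j=1$ and $k=\dim A$, and it requires $Z$ to be in general position with respect to $\Theta$ (or, in \cite{gru}, to a special translate of $2\Theta$). Our hypothesis, which is void on simple abelian varieties, is instead akin to the density hypothesis of Debarre \cite{deb-tri}. Other characterizations of hyperelliptic jacobians have recently been proved: by the singularities of $\Theta$ (\cite{hj}, \cite{mp}), and by the Seshadri constant (\cite{gs}), which settles the conjecture of Debarre discussed in \cite{ap}. We do not use them.

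To prove Theorem \ref{E} we regard the restrictions to $Z$ of the translates of the theta function as a subvariety of a commutative algebraic group, and study its products with other subvarieties. The two halves of the theorem then resemble the addition theorems of Kneser and Vosper (see \cite{hlx}, \cite{bsz} for linear versions). The tangent space argument of Lemma \ref{stab} is familiar for sums of subvarieties of abelian varieties, see \cite{deb-fh}. The trace argument of Lemma \ref{trace} is in the tradition of Matsusaka \cite{mat}; compare also \cite[Lemma 7]{gs}. The jacobian is finally recognized by the Gunning--Welters criterion.

\section{Notation, terminology and background}\label{not}

The ground field is $\CC$, and $g=\dim A$. We take $\Theta$ symmetric, with equation $\theta$. We identify $\Ad$ with $A$ in such a way that $\theta_\alpha(x)=\theta(x+\alpha)$ is the section of $\OO_A(\Theta)\otimes P_\alpha$. Numerical equivalence is denoted $\equiv$, and $M_L$ is the kernel of the evaluation map $H^0(L)\otimes\OO\to L$.

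\begin{enumerate}
\item\label{kummer} \emph{Factors and Kummer maps} (\cite[Chapter 4]{bl}). $A$ is a product of indecomposable p.p.a.v.'s $(A_i,\Theta_i)$, and the components of $\Theta$ are the pullbacks of the $\Theta_i$. The map given by $|2\Theta|$ is the Segre product of the Kummer maps, which embed $A_i/\pm1$. Hence a length two subscheme $Y$, with cycle $[x]+[x']$, is contracted by $|\OO_A(2\Theta)\otimes P_\alpha|$ if $\alpha=-x-x'$. Conversely, if $Y$ is contracted and embeds in $A_i$, then $\alpha_i=-x_i-x_i'$.

\medskip
\item\label{fm} \emph{Homogeneous bundles} (\cite[\S\S2--3]{mukai}). The Fourier--Mukai transform of a sheaf $\M$ of finite length on $A$ is the vector bundle $\widehat\M$ on $\Ad$ with fibres $H^0(\M\otimes P_\alpha)$. This gives an equivalence between sheaves of finite length and homogeneous (that is, translation invariant) bundles.

\medskip
\item\label{van} \emph{Vanishing and multiplication.} Let $V^i(\F)=\{\alpha\mid H^i(\F\otimes P_\alpha)\ne0\}$. A sheaf is IT(0), M-regular or GV if, for all $i>0$, this locus is respectively empty, of codimension $>i$, or of codimension $\ge i$.

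(a) If $\F$ is M-regular and $L$ is ample, the products $H^0(\F\otimes P_\alpha)\cdot H^0(L\otimes P_{-\alpha})$, for $\alpha$ in any dense open set, span $H^0(\F\otimes L)$ (\cite[Theorem 2.5]{pp1}).

(b) The tensor product of a locally free GV sheaf and an IT(0) sheaf is IT(0) (\cite[Proposition 3.1]{pp3}).

(c) If $L\equiv a\Theta$ and $N\equiv b\Theta$ with $a,b\ge2$, then $M_L\otimes N$ is GV, and it is IT(0) if $a+b\ge5$ (Mumford and Koizumi, see \cite[\S\S7.2--7.3]{bl}).

\medskip
\item\label{rel} \emph{Relations.} Given a finite subscheme $Z$, we fix a trivialization of $\OO_Z(\Theta)$. An element $y\in H^0(\omega_Z\otimes P_\alpha)$ is a linear form on $H^0(\OO_Z\otimes P_{-\alpha})$. We call it a \emph{relation of order $n$ over $\alpha$} if it kills $H^0(\OO_A(n\Theta)\otimes P_{-\alpha})$. These relations form the dual of $H^1(\I_Z(n\Theta)\otimes P_{-\alpha})$. We say that $y$ is \emph{supported on} $Y\subset Z$ if it is a section of $\omega_Y\otimes P_\alpha$. By (\ref{van}a), $y$ is a relation of order $n\ge2$ if and only if $\theta_uy$ is a relation of order $n-1$ for general (equivalently, all) $u$.

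\medskip
\item\label{dual} \emph{Abel--Jacobi curves and theta-duals.} An \emph{Abel--Jacobi curve} in $A$ is a translate of $\pm C\subset J(C)$, where $J(C)$ is a polarized factor of $A$. The sheaves $\I_C(n\Theta)$, $n\ge2$, are IT(0), by \cite[Theorem 4.1]{pp1} and the K\"unneth formula.

The \emph{theta-dual} $V(Y)$ of a subscheme $Y$ is the largest subscheme such that $\theta(x+w)$ vanishes on $Y\times V(Y)$. Suppose that $A$ is a jacobian, $g\ge2$, and $\Gamma$ is an Abel--Jacobi curve. Then $V(\Gamma)$ is a translate of $\pm W_{g-2}$, hence integral, and $V(V(\Gamma))=\Gamma$ as schemes. If $Y\subset\Gamma$ has length two, the cycle of $V(Y)$ is $V(\Gamma)+V(\Gamma')$ for an Abel--Jacobi curve $\Gamma'$, possibly equal to $\Gamma$. For all this see \cite[\S8.1]{pp-min} and \cite[\S2.2]{gula}. Since a point of a p.p.a.v. is also cut out by theta divisors, every Abel--Jacobi curve in any $A$ is the schematic intersection of the translates of $\Theta$ containing it.

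\medskip
\item\label{welters} \emph{The Gunning--Welters criterion} (\cite{welters}). Let $A$ be indecomposable and $\ell(Y)=3$. If $V^1(\I_Y(2\Theta))$ has positive dimension, then $A$ is a jacobian and this set is an Abel--Jacobi curve.

\medskip
\item\label{curves} \emph{Multiplication on curves.} Let $L,L'$ be line bundles on a curve $C$ of genus $k\ge1$, with $\deg L'\ge\deg L=2k$. The map $H^0(L)\otimes H^0(L')\to H^0(L\otimes L')$ is not surjective if and only if $L'\cong L$ and either $C$ is hyperelliptic or $L$ is not very ample (\cite[Theorem 6]{mum}, \cite[Theorem 2]{eks}, \cite[Theorem 2]{gl}). The last condition means that $L\cong\omega_C(x+y)$ for some $x,y\in C$.
\end{enumerate}

\section{Proof of Theorem \ref{A}}

In this section we assume Theorem \ref{E}, which is proved in the next one.

\subsection{First reduction} We prove the following more precise statement.

\begin{theorem}\label{list}
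Let $k\ge1$ and $m\ge3$, and assume that all the indecomposable factors of $A$ have dimension $\ge\max\{k,2\}$. Let $L\equiv2\Theta$, $N\equiv m\Theta$, and let $Z$ be a $k$-spread subscheme with
\[
\ell(Z)\le\min\{(m-2)k,\ (m-3)(k+1)+1\}.
\]
Then $\R_L(\I_Z\otimes N)$ is not generated in degree $0$ if and only if
\begin{enumerate}
\item[(i)] $Z$ lies on an Abel--Jacobi curve $C$ of genus $k$,
\item[(ii)] $N|_C(-Z)\cong L|_C$, so that $\ell(Z)=(m-2)k$, and
\item[(iii)] $C$ is hyperelliptic or $L|_C$ is not very ample.
\end{enumerate}
\end{theorem}

Conditions (i)--(iii) are sufficient on any p.p.a.v., by the argument of \cite[\S5.1]{ap}. Indeed $H^1(\I_C\otimes N\otimes L)=0$, so $H^0(\I_Z\otimes N\otimes L)$ surjects onto $H^0(C,L^{\otimes2})$, while $H^0(C,L)^{\otimes2}$ does not, by \S\ref{not}(\ref{curves}).

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{B}]
For $m\ge k+2$ the above minimum is $(m-2)k$. Hence (2) implies (1): either $k=1$ and $A$ has an elliptic factor, or Theorem \ref{list} applies.

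Conversely, let $C$ be an Abel--Jacobi curve of genus $k$. There are countably many abelian subvarieties in $J(C)$, and no proper one contains $C-C$. So a very general set $Z\subset C$ of $(m-2)k$ points is $k$-spread. Since $\Ad\to\mathrm{Pic}^0C$ is onto, for every $L$ there is an $N$ satisfying (ii). If $C$ is hyperelliptic, (iii) always holds. In any case it holds for $L=\OO_A(2\Theta)$ after translating $C$.

Finally, let $Z$ be as in Corollary \ref{B}. By Theorem \ref{list}, for every $L$ it lies on a curve satisfying (i)--(iii). These curves are contained in the same translate of $A_Z$, and by \S\ref{not}(\ref{dual}) there are at most two of them. If they are not hyperelliptic, then $k\ge3$ and a general $L$ is very ample on them. This contradicts (iii).
\end{proof}

\subsection{Second reduction} The next lemma passes from the given line bundle $N$ to \emph{general} translates of a lower multiple of $\Theta$.

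\begin{lemma}\label{general}
In the setting of Theorem \ref{list}, put $n=m-2$. Let $Y\subset Z$ support all the relations of order $n$ over a general $\alpha$. If $H^1(M_L\otimes N\otimes\I_Z)\ne0$, then $H^1(M_L\otimes N\otimes\I_Y)\ne0$. In particular $Y$ is not empty.
\end{lemma}

\begin{proof}
After a translation, $L=\OO_A(2\Theta)$. Put $N'=N\otimes L^{-1}\equiv n\Theta$.

\emph{Step 1: sections of twists of $M_L$.} This is an explicit form of the generation property in \cite[\S3.2]{ap}. For $u\in\Theta$, the section
\[
e_u(x,y)=\theta(x+u+y)\,\theta(x+u-y)
\]
of $t_u^*L\boxtimes L$ vanishes on the diagonal. Thus it is a section, in the variable $x$, of $M_L\otimes L\otimes P_{2u}$. By Riemann's addition formula $\theta(x+y)\theta(x-y)$ is a nondegenerate tensor in $H^0(L)^{\otimes2}$. So, for fixed $x$, the linear forms on $H^0(L)$ which kill $e_u(x,\cdot)$ for $u$ in a dense subset of $\Theta$ correspond to the sections of $L$ vanishing on $\Theta+x$. These form a space of dimension one. Hence the $e_u$, for $u$ in any dense subset of $\Theta$, span every fibre of $M_L$.

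\emph{Step 2: for $u$ general in any component of $\Theta$, the scheme $Z$ imposes $h:=h_Z(n)$ conditions on $N'\otimes P_{-2u}$.} The restriction maps to $Z$ of the sections of $t_x^*N'=N'\otimes P_{nx}$ form a map $H^0(N')\otimes\OO_A\to\mathcal V$ of generic rank $h$, where $\mathcal V$ is an iterated extension of translates of $N'$. Its $h$-th exterior power gives a nonzero section of $\wedge^h\mathcal V$ vanishing wherever the rank drops. As $\wedge^h\mathcal V$ is an iterated extension of line bundles of class $hn\Theta$, the rank drops only inside an effective divisor of this class.

Let $g_i=\dim A_i$, and let $D_i$ be the image of the $i$-th component of $\Theta$ under $u\mapsto-2u$. The preimage of $D_i$ under this map consists of $4^{g_i}$ distinct translates of that component, so $D_i\equiv4^{g_i-1}\Theta_i$. If the assertion failed for this component, the class $hn\Theta-n^2D_i$ would be effective, hence nef. Restricting to $A_i$ we would get
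\[
4^{g_i-1}\le h/n\le k\le g_i,
\]
which is impossible for $g_i\ge2$.

\emph{Step 3.} Since $H^1(M_L\otimes N)=0$, the hypothesis gives a nonzero linear form $\lambda$ on $H^0(M_L\otimes N\otimes\OO_Z)$ killing the global sections. Then $\lambda(e_u\cdot\,)$ is a relation of order $n$, killing $H^0(N'\otimes P_{-2u})$. Relations form a vector bundle over the open set where $Z$ imposes $h$ conditions, so over this set they are all supported on $Y$. By Step 2 this applies to $\lambda(e_u\cdot\,)$ for $u$ in a dense subset of $\Theta$. By Step 1 and Nakayama's lemma, $\lambda$ factors through $H^0(M_L\otimes N\otimes\OO_Y)$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{list}} Suppose that the module is not generated in degree $0$. Then $H^1(M_L\otimes N\otimes L^{\otimes i}\otimes\I_Z)\ne0$ for some $i\ge0$. It is enough to treat $i=0$. Indeed the hypotheses persist when $N$ is replaced by $N\otimes L^{\otimes i}$, and the conclusion $\ell(Z)=(m+2i-2)k$ then forces $i=0$.

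Put $n=m-2$. By Lemma \ref{general} there are nonzero relations of order $n$ over a general $\alpha$, so
\[
h_Z(n)<\ell(Z)\le(n-1)(k+1)+1.
\]
Since $h_Z(1)=1$, we have $n\ge2$ and $h_Z(j+1)-h_Z(j)\le k$ for some $1\le j\le n-1$. Theorem \ref{E} gives an Abel--Jacobi curve $C$ of genus $k$ such that the relations of order $j+1$ over a general $\alpha$ are supported on $Y=Z\cap C$. Multiplying by sections $\theta_u$ which are invertible on $Z$, we see that the same holds in order $n$. Hence $H^1(M_L\otimes N\otimes\I_Y)\ne0$ by Lemma \ref{general}.

On the other hand $M_L\otimes N\otimes\I_C$ is IT(0), being the product of the GV bundle $M_L\otimes L$ and the IT(0) sheaf $\I_C\otimes N\otimes L^{-1}$. Therefore
\[
H^1(C,M_L\otimes N|_C(-Y))\ne0.
\]
As $H^0(A,L)\to H^0(C,L)$ is onto, $M_L|_C$ is the direct sum of $M_{L|_C}$ and a trivial bundle. Moreover $\deg N|_C(-Y)\ge2k$. So the multiplication map of $L|_C$ and $N|_C(-Y)$ is not surjective. By \S\ref{not}(\ref{curves}), we get (iii) and $N|_C(-Y)\cong L|_C$. In particular $\ell(Y)=(m-2)k$, so $Y=Z$. \qed

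\section{Products of theta functions and proof of Theorem \ref{E}}\label{growth}

\subsection{The group of a finite subscheme} Let $Z$ be a nonempty finite subscheme and $R=H^0(\OO_Z)$. For a coherent $\OO_Z$-module $\M$, let $\pi:\PP(\M)\to\Ad$ be the bundle of lines in $\widehat\M$. The classes of trivializations of the line bundles $P_\alpha|_Z$ form an open set $G\subset\PP(\OO_Z)$. Under tensor product it is a connected commutative algebraic group,
\[
1\longrightarrow R^*/\CC^*\longrightarrow G\overset{\pi}{\longrightarrow}\Ad\longrightarrow0,
\]
and it acts on each $\PP(\M)$, linearly on the fibres. On the open set $U\subset\Ad$ where $\theta_u$ is invertible on $Z$ we have the section
\[
\sigma:U\to G,\qquad\sigma(u)=[\theta_u|_Z].
\]
For a closed irreducible $T\subset\PP(\M)$, let $T^+$ be the closure of the image of
\[
\mu:U\times T\to\PP(\M),\qquad\mu(u,t)=\sigma(u)\,t.
\]
It dominates $\Ad$. The linear spans of its general fibres define a saturated subsheaf $\langle T^+\rangle\subset\widehat\M$. Finally, an abelian subvariety $K\subset\Ad$ has a dual quotient $q:A\to\widehat K$, and we let $R_K\subset R$ be the ring of functions on the schematic image $q(Z)$.

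\begin{lemma}\label{stab}
Let $H$ be the identity component of the stabilizer of $T^+$ in $G$, and $K=\pi(H)$.
\begin{enumerate}
\item Each component of a very general fibre of $\mu$ projects injectively into a coset of $K$. In particular $\dim T^+\ge\dim T+g-\dim K$.
\item $\langle T^+\rangle$ is stable under $R_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an abelian subvariety $K'\subset\Ad$, let $G(K')$ be the smallest closed subgroup of $\pi^{-1}(K')\subset G$ with affine quotient. It is connected and surjects onto $K'$. For a smooth point $x\in T^+$, let $\mathfrak g_x\subset\mathrm{Lie}\,G$ consist of the vector fields tangent to $T^+$ at $x$. If $G(K')\not\subset H$, the inclusion $\mathrm{Lie}\,G(K')\subset\mathfrak g_x$ holds only on a proper closed subset. Take $x$ outside these countably many subsets.

A component of $\mu^{-1}(x)$ projects injectively to $U$; call $F$ its image. For $u\in F$ we have $\sigma(U)\sigma(u)^{-1}x\subset T^+$. Hence the tangent space to $\sigma(U)$ at $\sigma(u)$, translated to the origin, lies in $\mathfrak g_x$. The subgroup $H_F$ generated by $\sigma(F)\sigma(F)^{-1}$ is closed and connected, and it is a product of finitely many copies of this set. By generic smoothness its Lie algebra is spanned by translated tangent spaces to $\sigma(F)$, so it lies in $\mathfrak g_x$. Put $K'=\pi(H_F)$. Then $\pi^{-1}(K')/H_F$ is affine, so $G(K')\subset H_F$. By the choice of $x$ we get $G(K')\subset H$, whence $F-F\subset K'\subset K$.

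(2) The sheaf $\langle T^+\rangle$ is $H$-invariant. So its restriction to a general coset $\alpha+K$ is a homogeneous subbundle of $\widehat\M|_{\alpha+K}$. The latter is the transform of $q_*(\M\otimes P_\alpha)$, and by \S\ref{not}(\ref{fm}) the subbundle is the transform of an $\OO_{\widehat K}$-submodule.
\end{proof}

\begin{lemma}\label{kneser}
\begin{enumerate}
\item Assume that the only elements of $R$ preserving $\langle T^+\rangle$ are the constants. Then $\dim T^+\ge\dim T+\dim A_Z$. If equality holds, $A_Z$ is a polarized factor of $A$.
\item Assume that $Z$ is $g$-spread and that $\langle T^+\rangle$ is not the transform of a submodule of $\M$. Then $K=0$ and $\dim T^+=\dim T+g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{stab}(2), $R_K=\CC$. So $K$ lies in the abelian subvariety $K_0=\ker(\Ad\to\widehat{A_Z})$, and the inequality follows.

If equality holds, the components of a very general fibre of $\mu$ dominate cosets of $K_0$. Then $\sigma(u+b)^{-1}\sigma(u)$ preserves $T$, hence $T^+$, whenever $b\in K_0$ and $u,u+b\in U$. By hypothesis the stabilizer of $T^+$ meets $R^*/\CC^*$ trivially, so this element depends only on $b$. Therefore the indeterminacy locus of the rational map $\sigma:\Ad\dashrightarrow G$ is $K_0$-invariant.

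Let $A_i$ be an indecomposable factor in which the image of $Z$ is not a reduced point. Choose $Y\subset Z$ of length two embedding in $A_i$, and $z\in Y$. At a general point $\alpha$ of the prime divisor $\{z_i+\alpha_i\in\Theta_i\}$, the restriction $\theta_\alpha|_Y$ is neither zero nor invertible. So this divisor is a component of the indeterminacy locus, and it is $K_0$-invariant. This means that $K_0$ maps to zero in $\widehat{A_i}$, that is, $A_i\subset A_Z$. Hence $A_Z$ is the product of these factors $A_i$.

(2) Suppose $K\ne0$. The fibres of $q$ contain no length two subscheme of $Z$, so $R_K=R$ and $\langle T^+\rangle$ is stable under $R$. Since $R^*\sigma(U)$ is dense in $G$, the sheaf $\langle T^+\rangle$ is then the fibrewise span of $G\cdot T$. Thus it is $G$-invariant, hence homogeneous, contrary to the hypothesis.
\end{proof}

\subsection{Extremal subvarieties} In this subsection and the next, $g\ge2$ and $Z$ is $g$-spread.

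Let $\M$ have length $r\ge2$. A \emph{hyperplane} will be a prime divisor $\Lambda\subset\PP(\M)$ whose general fibre is a hyperplane and which contains no $\PP(\N)$, for $0\ne\N\subset\M$. If $T^+\subset\Lambda$, Lemma \ref{kneser}(2) gives $\dim T\le r-2$. We call $T$ \emph{extremal for $\Lambda$} if equality holds. In this case $T^+=\Lambda$ and $\mu$ is generically finite.

For every submodule $\M'$ of length $\ge2$, the component of $\Lambda\cap\PP(\M')$ dominating $\Ad$ is a hyperplane in $\PP(\M')$. Suppose that $\M'$ has colength one and that $T$ is extremal. By the above bound $T\not\subset\PP(\M')$, and every component of $T\cap\PP(\M')$ is extremal for the induced hyperplane. The divisor $\PP(\M')$ is numerically equivalent to $\xi=c_1(\OO(1))$. This class is nef, because $\widehat\M$ is an iterated extension of numerically trivial line bundles. The main point is that the intersections $T\cap\PP(\M')$ are not empty.

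\begin{lemma}\label{trace}
If $T$ is extremal, of dimension $e=r-2$, then $\xi^e\cdot T>0$.
\end{lemma}

\begin{proof}
By induction it suffices to show that, if $e\ge1$, then $T$ meets $\PP(\M')$ for some $\M'$ of colength one. Suppose not. Then every point of $T$ is a generator of the corresponding twist of $\M$. Shrinking $Z$, we may assume that $\M=\OO_Z$ and $T\subset G$. Fix $t_0\in T$. As $T$ is complete, $Tt_0^{-1}$ generates an abelian variety $H_T\subset G$.

For general $x\in\Lambda$ write $\mu^{-1}(x)=\{(u_1,t_1),\dots,(u_\delta,t_\delta)\}$, and consider
\[
\tau:\Lambda\dashrightarrow H_T,\qquad\tau(x)=\prod_{i=1}^\delta t_it_0^{-1}.
\]
The general fibres of $\Lambda\to\Ad$ are projective spaces, so $\tau$ factors through a morphism $\Ad\to H_T$. Its image is a coset of an abelian subvariety $H'\subset H_T$, and the image of $d\tau_x$ is $\mathrm{Lie}\,H'$ for general $x$.

Now identify all tangent spaces with subspaces of $\mathrm{Lie}\,G$. For each $i$, the tangent space to $\Lambda$ at $x$ is the direct sum of the tangent spaces to $\sigma(U)$ at $\sigma(u_i)$ and to $T$ at $t_i$. The differential of $x\mapsto t_i$ is the projection onto the second summand. Hence $d\tau_x$ is an \emph{endomorphism} of the tangent space to $\Lambda$, and its trace is $\delta e\ne0$.

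It follows that $H'\ne0$ and that $\mathrm{Lie}\,H'$ is tangent to $\Lambda$ at a general point. So $\Lambda=T^+$ is $H'$-invariant. But $\pi(H')\ne0$, since $\ker\pi$ is affine. This contradicts Lemma \ref{kneser}(2).
\end{proof}

\begin{corollary}\label{cut}
Let $T$ be extremal, $\M'\subset\M$ a submodule of length $i\ge2$, and $p$ a homomorphism from $\Ad$ to an abelian variety. Then $T\cap\PP(\M')$ contains an extremal subvariety $T'$ of $\PP(\M')$ with
\[
\dim p\pi(T')\ge\min\{i-2,\ \dim p\pi(T)\}.
\]
\end{corollary}

\begin{proof}
Let $j$ be this minimum, and let $\eta$ be the pullback by $p\pi$ of an ample class. Since $\xi|_T$ is nef and big, it is the sum of an ample $\mathbb Q$-class $a$ and an effective one. Thus $\xi^{e-j}\eta^j\cdot T\ge a^{e-j}\eta^j\cdot T>0$. Cutting $T$ along a composition series from $\M$ to $\M'$, we represent $\xi^{r-i}\cdot T$ by an effective sum of extremal subvarieties of $\PP(\M')$. One of them satisfies $\xi^{i-2-j}\eta^j\cdot T'>0$.
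\end{proof}

\subsection{Extremal subvarieties come from curves} The relations of order one over a general $\alpha$ define a hyperplane $\Pi_Z\subset\PP(\omega_Z)$. By \S\ref{not}(\ref{rel}), $T^+\subset\Pi_Z$ if and only if $T$ consists of relations of order two.

Fix a chain $Z_2\subset\dots\subset Z_r=Z$ with $\ell(Z_i)=i$. We regard $\vartheta_i(w)=\theta_w|_{Z_i}$ as a section of the bundle $\widehat{\OO_{Z_i}}(\Theta)$ on $\Ad$. Its zero scheme is $V(Z_i)$. When $i\ge3$ is fixed, $\mathfrak s\cong\CC(z)$ denotes the ideal of $Z_{i-1}$ in $Z_i$. Note that $\widehat{\mathfrak s}(\Theta)$ is a translate of $\OO(\Theta)$.

\begin{proposition}\label{normal}
Let $\M$ be a faithful $\OO_Z$-module, and let $T$ be extremal for a hyperplane $\Lambda$, with $\pi(T)=\Ad$. Then $\M\cong\omega_Z$, and $\Lambda$ is a $G$-translate of $\Pi_Z$.
\end{proposition}

\begin{proof}
Suppose that $\M$ contains $\M'=\CC(z)^{\oplus2}$. For every point $t\in\PP(\M')$ we have $t^+=\PP(\N)$ for a submodule $\N$ of length one, so $t$ is not extremal. This contradicts Corollary \ref{cut}. Hence the socle of $\M$ has length one at each point of $Z$. The dual of $\M$ is then cyclic and faithful, so $\M\cong\omega_Z$.

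Let $\Lambda_i$ be the hyperplane induced in $\PP(\omega_{Z_i})$. We show by induction that $\Lambda_i=\Pi_{Z_i}$ after translating $T$ and $\Lambda$.

For $i=2$, Corollary \ref{cut} gives $\Lambda_2=t^+$ for a point $t$. By \S\ref{not}(\ref{kummer}) there is a relation $t'$ of order two on $Z_2$, and $\Pi_{Z_2}=(t')^+$. Neither point lies in $\PP(\N)$ for a submodule $\N$ of length one. So both are generators, and they lie in the same $G$-orbit.

Let $i\ge3$ and assume $\Lambda_{i-1}=\Pi_{Z_{i-1}}$. Then the fibre of $\Lambda_i$ over a general point $-w$ is the annihilator of $\vartheta_i(w)+f(w)$, where $f$ is a rational section of $\widehat{\mathfrak s}(\Theta)$. Let $T'$ be extremal for $\Lambda_i$, and let $[y]\in T'$ be a general point, lying over $\alpha$. The inclusion $(T')^+\subset\Lambda_i$ says that, identically in $w$,
\[
\langle y,\vartheta_i(-\alpha-w)f(w)\rangle=-\langle y,\vartheta_i(-\alpha-w)\vartheta_i(w)\rangle.
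\]
The right side is regular in $w$. As $y$ is not supported on $Z_{i-1}$, the left side is a nonzero constant times $\theta(z-\alpha-w)f(w)$. So the poles of $f$ lie on $\Theta+z-\alpha$.

For any given indecomposable factor of $\Ad$, Corollary \ref{cut} allows us to choose $T'$ with nonconstant projection to that factor. Then the corresponding component of $\Theta+z-\alpha$ moves with $y$. Hence $f$ has no poles. It follows that $f=s\vartheta_i$ for some $s\in\mathfrak s$, so $\Lambda_i$ is defined by $(1+s)\vartheta_i$. Here $1+s$ is a unit, since otherwise $\Lambda_i$ would contain $\PP(\omega_{\{z\}})$. Translating by a lift of $1+s$ to $R^*$ completes the induction.
\end{proof}

\begin{proposition}\label{jac}
Let $r=\ell(Z)\ge3$, and let $T$ be extremal for $\Pi_Z$, with $\dim\pi(T)\ge\min\{2,r-2\}$. Then $A$ is a jacobian and $Z$ lies on an Abel--Jacobi curve.
\end{proposition}

\begin{proof}
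Corollary \ref{cut} gives subvarieties $T_i$, extremal for $\Pi_{Z_i}$, with $\dim\pi(T_i)\ge\min\{2,i-2\}$.

\emph{Step 1: $A$ is a jacobian.} For general $\alpha$ in the curve $\pi(T_3)$, the system $|\OO_A(2\Theta)\otimes P_{-\alpha}|$ embeds $Z_3$ by \S\ref{not}(\ref{kummer}), and the image lies in a line. In particular $Z_3$ is curvilinear. Suppose that $A$ is decomposable. The line lies in the Segre variety, which is an intersection of quadrics, so it is contracted by one of the projections. Since $Z_3$ embeds in every factor, some fibre of a Kummer map contains a curvilinear scheme of length three. This is impossible, as these fibres are pairs of points or first infinitesimal neighborhoods of points. So $A$ is indecomposable. By \S\ref{not}(\ref{welters}), $A$ is a jacobian and $\pi(T_3)$ is an Abel--Jacobi curve.

\emph{Step 2: $Z_3$ lies on an Abel--Jacobi curve.} For $i\ge3$, the restriction of $\vartheta_i$ to the scheme $V(Z_{i-1})$ is a section $f_i$ of the line bundle $\widehat{\mathfrak s}(\Theta)$, with zero scheme $V(Z_i)$. Restricting the identity $\langle y,\vartheta_i(-\alpha-w)\vartheta_i(w)\rangle=0$, for general $[y]\in T_i$, we find that
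\begin{equation}\label{res}
f_i(w)\,\theta(\alpha-z+w)=0\quad\text{on }V(Z_{i-1}),\qquad\text{for general }\alpha\in\pi(T_i).
\end{equation}

The scheme $V(Z_2)$ has codimension two, so it is Cohen--Macaulay and the Koszul complex of $\vartheta_2$ resolves it. We claim that $f_3\ne0$. Otherwise, since $H^1(\mathcal H(-\Theta))=0$ for homogeneous bundles $\mathcal H$, the Koszul complex would give a map $\widehat{\OO_{Z_2}}\to\widehat{\OO_{Z_3}}$ sending $\vartheta_2$ to $\vartheta_3$. It would come from a map of modules $\OO_{Z_2}\to\OO_{Z_3}$ with a unit in its image, which is absurd.

Let $X\subset V(Z_2)$ be defined by the annihilator of $f_3$. It is nonempty, of pure dimension $g-2$. By (\ref{res}) it is contained in $V(\Gamma)$, where $\Gamma=\pi(T_3)-z$. So $X=V(\Gamma)$, and hence $Z_2\subset\Gamma$. By \S\ref{not}(\ref{dual}), the cycle of $V(Z_2)$ is $X+V(C)$ for an Abel--Jacobi curve $C$. At the generic point of $V(C)$ the ideal of $X$ in $V(Z_2)$ is nonzero and is killed by $f_3$. Thus $f_3$ vanishes on $V(C)$, that is, $Z_3\subset V(V(C))=C$.

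\emph{Step 3: $Z\subset C$.} Let $i\ge4$ and assume $Z_{i-1}\subset C$. If $f_i$ did not vanish on the integral scheme $V(C)$, then (\ref{res}) would give $\pi(T_i)-z\subset C$. But $\dim\pi(T_i)\ge2$. So $V(C)\subset V(Z_i)$, and $Z_i\subset C$.
\end{proof}

\subsection{Proof of Theorem \ref{E}} For $Y\subset Z$, let $\mathcal E_n(Y)\subset\widehat{\OO_Y}$ be the saturated subsheaf whose general fibre is the image of $H^0(\OO_A(n\Theta)\otimes P_\alpha)$. Its rank is $h_Y(n)$.

Choose $Y\subset Z$ minimal with $h_Y(j+1)<\ell(Y)$. Then $\ell(Y)\ge2$. By minimality $\mathcal E_{j+1}(Y)$ has corank one, and it contains the transform of no nonzero ideal. If a function $\phi$ on $Y$ preserves $\mathcal E_{j+1}(Y)$, it acts on the quotient by one of its eigenvalues $c$. Then $\mathcal E_{j+1}(Y)$ contains the transform of the ideal $(\phi-c)$, so $\phi=c$.

Let $T\subset\PP(\OO_Y)$ be the closure of the projectivization of $\mathcal E_j(Y)$. By \S\ref{not}(\ref{van}a), $\langle T^+\rangle=\mathcal E_{j+1}(Y)$. So Lemma \ref{kneser}(1), applied to $Y$, gives
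\begin{equation}\label{chain}
h_Y(j+1)-h_Y(j)\ge\dim T^+-\dim T\ge\dim A_Y\ge k.
\end{equation}
Let $\mathcal Q_n$ be the kernel of $\mathcal E_n(Z)\to\mathcal E_n(Y)$, of rank $h_Z(n)-h_Y(n)$. For $u\in U$, multiplication by $\theta_u$ embeds $\mathcal Q_j$ in a translate of $\mathcal Q_{j+1}$. Hence
\begin{equation}\label{chain2}
h_Z(j+1)-h_Z(j)\ge h_Y(j+1)-h_Y(j).
\end{equation}
This proves the inequality.

Now assume equality in (\ref{chain}) and (\ref{chain2}). By Lemma \ref{kneser}(1), $A_Y$ is a polarized factor of dimension $k$, and we may assume $Y\subset A_Y$. We claim that $Y$ lies on an Abel--Jacobi curve $C$ of genus $k$. This is clear if $k=1$. If $k\ge2$, note that by the K\"unneth formula $h_Y$ can be computed on $A_Y$. There $T$ dominates $\widehat{A_Y}$ and has dimension $k+h_Y(j)-1=\ell(Y)-2$. So it is extremal for the hyperplane defined by $\mathcal E_{j+1}(Y)$, and the claim follows from Propositions \ref{normal} and \ref{jac}.

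Equality in (\ref{chain2}) means that every $\sigma(u)$ carries $\mathcal Q_j$ onto $\mathcal Q_{j+1}$. So $\mathcal Q_{j+1}$ is invariant under the elements $\sigma(u)\sigma(u')^{-1}$, which cover all the translations of $\Ad$. It is therefore homogeneous, and it is the transform of the ideal of a subscheme $Z'\subset Z$. The relations of order $j+1$ over a general $\alpha$ kill $\mathcal Q_{j+1}$, so they are supported on $Z'$.

It remains to see that $Z'\subset C$. Suppose that $\theta_w$ vanishes on $C$. Multiply it by a section of a general translate of $\OO_A(j\Theta)$ which is invertible on $Z$. The product restricts to an element of a general fibre of $\mathcal Q_{j+1}$, so $\theta_w$ vanishes on $Z'$. By \S\ref{not}(\ref{dual}), $Z'\subset C$. \qed

\section{Multisecants and proof of Theorems \ref{C} and \ref{D}}

\subsection{Relations over special points} The methods of \S\ref{growth} apply equally to relations which exist only over a subvariety of $\Ad$.

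\begin{proposition}\label{secant}
Let $Z$ be $k$-spread, $n\ge2$, and let $W\subset V^1(\I_Z(n\Theta))$ be an irreducible subvariety of codimension $c$ in $\Ad$. Put $c'=\min\{c,k\}$. Then $\ell(Z)\ge(n-1)k+2-c'$. If equality holds, and either $n\ge3$ or $c\le\max\{1,k-1\}$, then $Z$ lies on an Abel--Jacobi curve of genus $k$.
\end{proposition}

\begin{proof}
We may assume that $Z$ is minimal with $W\subset V^1(\I_Z(n\Theta))$. Over a general point of $-W$ there is then a unique relation $y$ of order $n$, up to scalar. Let $T_0\subset\PP(\omega_Z)$ be the closure of the set of these points, and put $T_{j+1}=T_j^+$. For $j\le n-1$, $T_j$ consists of relations of order $n-j$, so $T_{n-1}\subset\Pi_Z$.

Suppose that $\phi\in R$ preserves $\langle T_j\rangle$, with $1\le j\le n-1$. By \S\ref{not}(\ref{rel}), $\phi y$ is a relation of order $n$. So $\phi y=\lambda y$ for an eigenvalue $\lambda$ of $\phi$, which is independent of the general $y$. Then $y$ is supported on the zero scheme of $\phi-\lambda$, and $\phi=\lambda$ by minimality.

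By Lemma \ref{kneser}(1), each step $T_{j-1}\mapsto T_j$ raises the dimension by at least $k$. Since also $\dim T_1\ge g$, we have $\dim T_1\ge g+k-c'$. Therefore
\[
g+(n-1)k-c'\le\dim T_{n-1}\le g+\ell(Z)-2.
\]

Under the further hypotheses some step raises the dimension by exactly $k$, so $A_Z$ is a polarized factor of dimension $k$. If $k=1$ we are done. Otherwise replace $A$ by $A_Z$ and $W$ by its image. The latter has codimension at most $c'$, hence exactly $c'$ by the inequality just proved. Now $T_{n-2}$ is extremal for $\Pi_Z$. If $n\ge3$ it dominates $\Ad$. If $n=2$ it is birational to its image, of dimension $k-c\ge1$. In both cases Proposition \ref{jac} applies.
\end{proof}

\subsection{Proof of Theorem \ref{C}} Put $L=\OO_A(2\Theta)$, $N=\OO_A(m\Theta)\otimes P_\alpha$ and $\F=\I_Z\otimes N$. If the colength is infinite, then by Serre vanishing the direct image of $\F$ under the Kummer map is not globally generated. So for some fibre $\Phi$ of this map there is a nonzero linear form on $H^0(\F\otimes\OO_\Phi)$ killing $H^0(\F)$. Either $\Phi$ consists of two reduced points, or it is the first infinitesimal neighborhood of a point at which $\F$ is invertible. In both cases the form factors through a quotient of $\F$ of length at most two.

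Hence $H^1(\I_{Z'}\otimes N)\ne0$ for some $Z'\supset Z$ with $\ell(Z')\le\ell(Z)+2\le(m-2)g+2$. Proposition \ref{secant}, with $n=m$ and $c=k=g$, shows that equality holds and that $Z'$ lies on an Abel--Jacobi curve of genus $g$.

Conversely, let $A$ be a jacobian. Choose an Abel--Jacobi curve with $L|_C\cong\omega_C(x+y)$ and $x\ne y$. Choose $Z\subset C$ of length $(m-2)g$ avoiding $x$, $y$ and $A[2]$, and $N$ with $N|_C(-Z)\cong L|_C$. Both $H^0(L)$ and $H^0(\F)$ restrict to one-dimensional spaces on $\{x,y\}$. So the submodule generated by $H^0(\F)$ separates $x$ and $y$ in no degree, whereas $\R_L(\F)$ separates them in all large degrees. \qed

\subsection{Proof of Theorem \ref{D}} Let $C$ be an Abel--Jacobi curve of genus $k$, let $Z\subset C$ consist of $(m-2)k+1$ very general points, and let $x\in C\setminus Z$. Choose $N\equiv m\Theta$ with $N|_C(-Z)\cong\omega_C(x)$. Then $\I_Z\otimes N$ is not globally generated at $x$, so its module is not generated in degree $0$.

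The converse follows from the next lemma and Proposition \ref{secant}, with $n=m-1$ and $c\le1$.

\begin{lemma}
Let $L\equiv d\Theta$ and $N\equiv m\Theta$, with $d>m\ge3$. If $\I_Z((m-1)\Theta)$ is M-regular, then $\R_L(\I_Z\otimes N)$ is generated in degree $0$.
\end{lemma}

\begin{proof}
Since $L$ is normally generated and may be replaced by its powers, it suffices to prove that $W:=H^0(L)\cdot H^0(\I_Z\otimes N)$ equals $H^0(\I_Z\otimes N\otimes L)$.

Let $F\equiv(m-1)\Theta$ be general, and let $b$ be the section of $N\otimes F^{-1}$. Then $b$ is invertible on $Z$, and $H^0(F)\to H^0(F|_Z)$ is onto. Thus $H^0(N)=H^0(\I_Z\otimes N)+bH^0(F)$. For $a\in H^0(L\otimes F^{-1})$ and $s,t\in H^0(F)$ we have
\begin{equation}\label{swap}
(as)(bt)=(at)(bs).
\end{equation}
If $s$ vanishes on $Z$, this shows that $as\cdot H^0(N)\subset W$. By \S\ref{not}(\ref{van}a), as $F$ varies these sections $as$ span $H^0(\I_Z\otimes L)$. So multiplication induces a map
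\[
\nu:R\otimes_{\CC}R\longrightarrow H^0(L\otimes N)/W,
\]
which is surjective by \S\ref{not}(\ref{van}c). Here we have fixed a general $F$ and trivialized the line bundles on $Z$ so that $b$, and one of the sections $a$, restrict to $1$.

By (\ref{swap}), $\nu$ is symmetric and $\nu(as\otimes t)=\nu(s\otimes at)$ for all $s,t\in R$. The sections $a$ embed $Z$, by \S\ref{not}(\ref{kummer}), so they generate the algebra $R$. Hence $\nu$ factors through $R\otimes_RR=R$. Thus $W$ has codimension at most $\ell(Z)$, which is the codimension of $H^0(\I_Z\otimes N\otimes L)$.
\end{proof}

\section{Remarks and a conjecture}

\subsection{The hypothesis on $Z$} For $k\ge3$ the word ``$k$-spread'' cannot be removed from Theorem \ref{A}. Let $A$ be the jacobian of a bielliptic curve of genus $>k$. It is indecomposable, so (1) fails. It contains an elliptic curve $E$ with $\Theta\cdot E=2$. If $Z\subset E$ has length $2m-1\le(m-2)k$, then $\I_Z(m\Theta)$ has a quotient which is a line bundle of degree one on $E$. So it is not globally generated, and its module is not generated in degree $0$.

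\subsection{The range of $m$} Let $3\le m\le k+1$, and let $A$ be as in Theorem \ref{A}. Theorem \ref{list} shows that the modules $\R_{2\Theta}(\I_Z(m\Theta)\otimes P_\alpha)$ are generated in degree $0$ for all $k$-spread $Z$ of length at most
\[
(m-2)k-(k+2-m).
\]
A jacobian factor of genus $k$ produces a failure in length $(m-2)k$. We conjecture that Theorem \ref{A} and Corollary \ref{B} hold in this range too, and Theorems \ref{C} and \ref{D} are evidence for this. A proof for $m=3$ would need a substitute for Lemma \ref{general}, because every subscheme of length at least two has relations of order one over a general $\alpha$.

\end{document}
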